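\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{nnthm}{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tP}{\tilde P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{id}}

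\title[Minimal Complexes for Categorified Projectors]{Minimal Complexes for the Categorified $\mathfrak{sl}_3$ and $\mathfrak{sl}_N$ Projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the terms in the minimal complexes of Rose's categorified $\fsl_3$ projectors and of their $\fsl_N$ analogs. For every word, the bigraded multiplicity of each indecomposable web is given by Tor over a finite-dimensional algebra. For symmetric powers this algebra is the cohomology of the flag variety, and we deduce the exact growth rate of every multiplicity, as well as closed formulas involving the Jones--Ocneanu trace. We also find the optimal slope bounding the support of every $\fsl_3$ projector.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Rose}, Rose proved that the $\fsl_3$ foam complex of $k$ full twists, on strands oriented by a word $w$, has a limit $\tP_w$ as $k\to\infty$, and that this limit categorifies the highest weight projector. His model was Rozansky's categorification of the Jones--Wenzl projectors \cite{Roz}; those projectors were also categorified by Cooper and Krushkal \cite{CK} and by Frenkel, Stroppel, and Sussan \cite{FSS}. Existence is now known much more generally. Cautis treated all $\fsl_N$ and all highest weights \cite{Cau} (see \cite{QR} for the foam version), Hogancamp lifted the symmetrizers to Soergel bimodules \cite{Hog2}, and Abel and Willis replaced the twists by other infinite braids \cite{AW,Wil}.

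These theorems specify a homotopy class. The class has a unique smallest member, its \emph{minimal complex}, and one would like to know which webs this complex contains and in which degrees. Rose's theorem says that the identity web occurs once and that every other web factors through a lower weight. To our knowledge, the full answer was known only for very few strands: up to three for $\fsl_2$ \cite{CK}, two for $\fsl_3$ \cite{Rose}, and two strands of arbitrary colors by recent work of Wang \cite{Wang}. The recursive models of \cite{CK,Hog1,Hog2} allow any number of strands, but are not minimal.

Here we treat all words and all $N$.

\begin{nnthm}
For every word $w$, the bigraded multiplicity of each indecomposable web in the minimal complex of $\tP_w$ is given by Tor over a finite-dimensional algebra coming from parabolic category $\mathcal O$. If $w=(+\cdots+)$ has length $n$, these webs are indexed by permutations $x$, and the multiplicity space is, up to regrading,
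\[
\Tor^{H^*(Fl_n)}\big(IH^*(\Omega_{w_0x}),\C\big),
\]
where $\Omega_{w_0x}$ is a Schubert variety. The number of copies of this web in homological degrees at most $h$ is asymptotic to a positive constant times $h^{n-l}$, where $l$ is the length of a longest increasing subsequence of $x$.
\end{nnthm}

\noindent The precise statements are Theorems \ref{A} and \ref{B}. The latter includes a product formula when $\Omega_{w_0x}$ is smooth. For a bounded version of the projector, Theorem \ref{K} gives a closed formula for every $x$. Finally, Rose bounded the support of the $\fsl_3$ projector of weight $(m,n)$ from below by a line of slope $1/(2(m+n)^2)$. Theorem \ref{S} gives the optimal slope for every word; it is always greater than $1$.

We do not obtain a closed combinatorial formula for all of the Tor groups, and Example \ref{four} shows that the natural candidate fails. We also do not determine the growth exponents for mixed words.

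Several ideas are borrowed. Stroppel and Sussan used Koszul duality to compare the projectors of \cite{CK} and \cite{FSS} in \cite{SS}. Abel and Hogancamp built the categorified antisymmetrizer from a resolution over a complete intersection \cite{AH}, and our treatment of $(+\cdots+)$ can be seen as Koszul dual to theirs. The Euler characteristic of the displayed Tor group is Baine's formula for the coefficients of the Jones--Wenzl projector \cite{Bai}. The relation between Koszul homology of Soergel bimodules and the Jones--Ocneanu trace goes back to \cite{Kho,WW}. Polynomial actions on projectors, and bounded versions of projectors, are due to Hogancamp \cite{Hog1,Hog2}.

Section \ref{background} fixes notation and states the results. Section \ref{homalg} collects the homological algebra. Section \ref{minimal} computes the minimal complexes and ends with examples, and Section \ref{support} concerns the support.

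\section{Background and summary of results}\label{background}

\subsection{Singular Soergel bimodules}
We work over $\C$. Let $R=\C[z_1,\dots,z_d]$ with $\deg z_i=2$. A composition $w$ of $d$ determines a parabolic subgroup $S_w\subset S_d$, its ring of invariants $R^w$, and a partition $w^+$ obtained by sorting. Let $\cB(w,u)$ be the category of singular Soergel $(R^w,R^u)$-bimodules. The symbol $\Hom$ includes maps of all degrees. To match \cite{Rose}, a map $B\to B'$ raising degree by $j$ is regarded as a degree zero map $B\to q^jB'$.

Let $\cX_w\subset\cY_w$ be the sets of longest representatives of $S_w\backslash S_d/S_w$ and of $S_w\backslash S_d$. Let $o$ be the longest element of $S_w$. For $x\in S_d$, let $\col(x)$ be the partition formed by the column lengths of its Robinson--Schensted shape, so that $\col(x)_1$ is the length of a longest decreasing subsequence. We use three standard facts.

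\begin{enumerate}
\item[(S1)] \cite{Wi} Up to shift, the indecomposables $B_x$ of $\cB(w,u)$ are indexed by longest double coset representatives. In the self-dual normalization, $\Hom(B_x,B_y)$ is non-negatively graded, with degree zero part $\delta_{xy}\C$. Each bimodule is free of finite rank on either side, and has left and right adjoints which agree up to shift. The identity of $\cB(w,w)$ is $B_o$.
\item[(S2)] $B_x$ is a summand of a bimodule $X\otimes_{R^u}Y$, with $X,Y$ singular Soergel bimodules, if and only if $\col(x)\trianglerighteq u^+$. This is the identification of the two-sided cell order with the dominance order; see \cite{Geck}. By the Robinson--Schensted--Knuth correspondence, $\col(y)\trianglerighteq w^+$ for all $y\in\cY_w$, and $o$ is the only element of $\cX_w$ for which equality holds.
\item[(S3)] \cite{So1,So2,BGS} For $y\in\cY_w$ let $M_y=B_y\otimes_R\C$, where $B_y\in\cB(w,1^d)$. For $x\in\cX_w$ this is also the reduction $B_x\otimes_{R^w}\C$ of $B_x\in\cB(w,w)$. The algebra
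\[
A=\End_{R^w}\Big(\bigoplus_{y\in\cY_w}M_y\Big)
\]
is Koszul. Its Koszul dual $E$ is the algebra of the principal block of the parabolic category $\mathcal O$ of type $w$. Both algebras have idempotents $e_y$, $y\in\cY_w$, and an anti-involution fixing them.
\end{enumerate}

Put
\begin{equation}\label{Hdef}
J=\{y\in\cY_w\mid\col(y)=w^+\},\qquad f=\sum_{y\in J}e_y,\qquad H=fEf,
\end{equation}
and let $D$ be the simple $H$-module at $o$, placed in degree zero. Although we will not need this, $H$ is Morita equivalent to a block of a degenerate cyclotomic Hecke algebra \cite{BK}.

\subsection{Webs and foams}
Let $N\geq2$, and let $\cF$ be the Karoubi envelope of the $\fsl_N$ foam $2$-category \cite{QR}. For $N=3$ we use the version of \cite{MN,Rose}. A \emph{word} is a composition with parts less than $N$. We write $+$ for $1$ and, when $N=3$, we write $-$ for $2$. Webs are composed from left to right using $\bullet$. Let $V^w$ be the tensor product of fundamental representations labeled by $w$, and let $P_w$ be its highest weight projector. We need the following.

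\begin{enumerate}
\item[(F1)] There is a graded $2$-functor $\Phi$ from singular Soergel bimodules to $\cF$, compatible with placing diagrams side by side. It takes induction and restriction to trivalent vertices, kills compositions with a part greater than $N$, and maps $R^w$ onto $\End(\Id_w)$. Strands labeled $N$ are not drawn. This is the foamation $2$-functor of \cite{LQR,QR}, combined with the identification of the categorified Schur algebra with singular Soergel bimodules \cite{MSV,Web}.
\item[(F2)] The split Grothendieck group of $\cF(w,w)$ is a $\Z[q^{\pm1}]$-form of $\End(V^w)$ \cite{MPT,Mac}. On it, $\Phi$ induces the map of skew Howe duality, which is onto over $\C(q)$.
\end{enumerate}

For $x\in\cX_w$ set $W_x=\Phi(B_x)$. We call these objects \emph{indecomposable webs}, which is justified by the next lemma. It is essentially known, but we include a proof.

\begin{lem}\label{full}
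The functor $\Phi:\cB(w,w)\to\cF(w,w)$ is full. The object $W_x$ is non-zero exactly when $\col(x)_1\leq N$. Up to shift, the non-zero $W_x$ list the indecomposables of $\cF(w,w)$ without repetition.
\end{lem}

\begin{proof}
Since $\Phi$ preserves adjunctions, it is enough to prove surjectivity on $\Hom(B_o,B_x)$. We do so for all compositions $w$, by descending induction on $w^+$. The case $x=o$ is in (F1). Otherwise $B_x$ is a summand of some $X\otimes_{R^u}Y$ with $u^+\triangleright w^+$. Adjunction identifies $\Hom(R^w,X\otimes Y)$ with a shift of $\Hom(R^u,Y\otimes X)$, compatibly with $\Phi$, and the inductive hypothesis applies.

By fullness and (S1), the non-zero $W_x$ are indecomposable and pairwise distinct. Those with $\col(x)_1>N$ vanish by (S2). The number of remaining $x$ is $\dim\End(V^w)$, by the Robinson--Schensted--Knuth correspondence. Now (F2) shows that none of these vanish and that there are no further indecomposables.
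\end{proof}

For $x\neq o$, (S2) shows that $W_x$ is a summand of a web factoring through a word of lower weight, so $P_w$ kills its class. Hence multiplying the class of a web by $P_w$ reads off the multiplicity of $\Id_w$ in it. In particular:
\begin{enumerate}
\item[(F3)] $\Id_w$ is not a summand of a web that factors through a word $u$, unless the weight of $u$ is greater than or equal to that of $w$.
\end{enumerate}

\subsection{Categorified projectors}

\begin{defn}\label{projdef}
A \emph{categorified projector} is a complex $\tP_w$ over $\cF(w,w)$, in non-negative homological degrees, such that
\begin{enumerate}
\item $\Id_w$ occurs as a summand exactly once, in bidegree $(0,0)$, and
\item $W_x\bullet\tP_w\simeq0\simeq\tP_w\bullet W_x$ for all $x\neq o$.
\end{enumerate}
\end{defn}

Any two such complexes are homotopy equivalent, because their composite is equivalent to each of them; see \cite[Section 4.1]{Rose}. By the previous subsection, the complexes of \cite[Theorem 2.5]{Rose} satisfy the definition. So do those of \cite{CK,Roz,Cau}, once the gradings are matched. (We quote \cite{Rose} by the numbering of its arXiv version.)

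For a bounded below complex $Z$, let $m_x(Z)$ be the series whose coefficient of $t^hq^j$ is the number of summands $q^jW_x$ in homological degree $h$ of the minimal complex of $Z$. Let $\supp Z$ be the set of pairs $(h,j)$ that occur for some $x$.

\subsection{Summary of results}
Our first result holds for all words.

\begin{thm}\label{A}
Let $N\geq 2$, let $w$ be a word, and let $x\in\cX_w$ satisfy $W_x\neq0$. Then
\[
m_x(\tP_w)=\sum_{i,j\geq0}\dim\Tor^H_i(e_xEf,D)_j\;t^{j-i}q^j .
\]
\end{thm}

In particular, the multiplicities depend on the composition $w$ but not on $N$.

Next let $w=(+\cdots+)$ have length $n$, so that $\cX_w=S_n$. Write $w_0$ for the longest element, and $\Omega_v\subset Fl_n$ for the Schubert variety of dimension $\ell(v)$. Set
\[
\xi_j=t^{2j-1}q^{2j},\qquad \eta_j=t^{2j-2}q^{2j}.
\]
For a graded module $M$ over a connected graded ring $Q$, set
\[
\cP^Q(M)=\sum_{i,j}\dim\Tor_i^Q(M,\C)_j\;t^{j-i}q^j.
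\]
Let $\mathcal H_n$ be the Hecke algebra, with generators $b_i=1+T_{s_i}$ satisfying $b_i^2=(1+t^2q^2)b_i$, and with Kazhdan--Lusztig basis $b_v=\sum_yP_{y,v}(t^2q^2)T_y$. We normalize the Jones--Ocneanu trace $\tau=\tau_n$ by $\tau_0(1)=1$ and
\begin{equation}\label{markov}
\tau_n(a)=(1+\xi_1)\,\tau_{n-1}(a),\qquad
\tau_n(a\,b_{n-1}\,a')=(1+\xi_2)\,\tau_{n-1}(aa')
\end{equation}
for $a,a'\in\mathcal H_{n-1}$. These rules determine $\tau$ as a linear function.

\begin{thm}\label{B}
Let $w=(+\cdots+)$ have length $n$, and let $x\in S_n$ satisfy $W_x\neq0$. Put $v=w_0x$, and let $l$ be the length of a longest increasing subsequence of $x$.
\begin{enumerate}
\item We have $m_x(\tP_w)=(tq)^{\ell(x)}\,\cP^{H^*(Fl_n)}\big(IH^*(\Omega_v)\big)$.
\item There is a polynomial $g_x(t,q)$ with $g_x(1,1)>0$ such that
\[
m_x(\tP_w)=\frac{g_x(t,q)}{(1-\eta_{l+1})\cdots(1-\eta_n)} .
\]
Hence the number of copies of $W_x$ in homological degrees at most $h$ is asymptotic to a positive multiple of $h^{n-l}$. The number of all summands in those degrees is asymptotic to a positive multiple of $h^{n-\lceil n/N\rceil}$.
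\item Coefficientwise,
\begin{equation}\label{bound}
m_x(\tP_w)\leq\frac{(tq)^{\ell(x)}\,\tau(b_v)}{\prod_{j=1}^l(1+\xi_j)\prod_{j=l+1}^n(1-\eta_j)} .
\end{equation}
\item Equality holds in \eqref{bound} if $\Omega_v$ is smooth. In this case $\tau(b_v)=\prod_{i=1}^n(1+\xi_{d_i})$, where the $d_i$ are defined by $\sum_{y\leq v}q^{\ell(y)}=\prod_{i=1}^n\frac{1-q^{d_i}}{1-q}$.
\end{enumerate}
\end{thm}

For every $x$, smooth or not, the numerator of \eqref{bound} is an exact multiplicity in a bounded complex.

\begin{thm}\label{K}
Let $w=(+\cdots+)$ have length $n$. There is a bounded complex $K_n$ with Euler characteristic $\prod_{j=1}^n(1-q^{2j})\,P_w$ which becomes contractible when two adjacent strands are merged on either side, and which satisfies
\[
m_x(K_n)=(tq)^{\ell(x)}\,\tau(b_{w_0x})\qquad\text{whenever }W_x\neq0.
\]
\end{thm}

Theorems \ref{A}, \ref{B} and \ref{K} are proved in Section \ref{minimal}. The last result, proved in Section \ref{support}, concerns arbitrary $\fsl_3$ words.

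\begin{thm}\label{S}
Let $N=3$, and let $w$ have $m$ letters $+$ and $n$ letters $-$, with $m+n\geq2$. Put
\[
\sigma=\frac{\max(m,n)}{\max(m,n)-1}\quad\text{if }m\neq n,\qquad\qquad
\sigma=\frac{2m+1}{2m-1}\quad\text{if }m=n.
\]
There is a constant $c$ such that $j\geq\sigma h-c$ for all $(h,j)\in\supp\tP_w$. No such bound holds with a larger slope.
\end{thm}

\section{Homological algebra}\label{homalg}

\subsection{Standard results}
A complex is \emph{minimal} if no component of its differential between indecomposable summands is invertible. By Gaussian elimination, a bounded below complex over $\cF(w,w)$ or $\cB(w,w)$ is the sum of a minimal complex and a contractible one. The multiplicities in the minimal part are found by reducing modulo the radical of the category and taking cohomology. They are therefore homotopy invariants, and they are subadditive in distinguished triangles. The same statements hold for complexes of graded projective $A$-modules whose generators have non-negative internal degree, with finitely many in each such degree.

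We also recall three facts about a connected graded commutative Noetherian algebra $Q$ and a homogeneous regular sequence $g=(g_1,\dots,g_b)$ of degrees $2d_1,\dots,2d_b$. Let $M$ be a finitely generated graded $Q/(g)$-module.

\begin{enumerate}
\item[(C1)] $\cP^Q(M)\leq\cP^{Q/(g)}(M)\prod_j(1+\xi_{d_j})$, by the change of rings spectral sequence.
\item[(C2)] \cite[Section 7]{Eis} $\Ext_{Q/(g)}(M,\C)$ is the cohomology of a $\C[\chi_1,\dots,\chi_b]$-linear differential on $\Ext_Q(M,\C)\otimes\C[\chi_1,\dots,\chi_b]$. The variable $\chi_j$ is dual to a class of Tor-degree $2$ and internal degree $2d_j$, so it is counted by $\eta_{d_j}$.
\item[(C3)] \cite[Theorem 4]{Tate} Suppose that $g_j=\sum_ia_{ji}f_i$, where $f_1,\dots,f_a$ is also a homogeneous regular sequence. A free resolution of $Q/(f_1,\dots,f_a)$ over $Q/(g)$ is obtained by adjoining exterior variables $\theta_i$ and divided power variables $u_j$, with $d\theta_i=f_i$ and $du_j=\sum_ia_{ji}\theta_i$.
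\end{enumerate}

\subsection{Projection and Koszul duality}
In this subsection $A$ can be any finite-dimensional Koszul algebra with $A_0=\bigoplus_y\C e_y$. Present its dual $E$ with $e_yE_1e_x=(e_yA_1e_x)^*$ and with the relations orthogonal to those of $A$. Let $J$ be any set of vertices, let $o\in J$, and define $f$, $H$ and $D$ from $J$ and $o$ as before. Write $Ae_y\langle j\rangle$ for the projective module generated in degree $j$.

\begin{prop}\label{koszul}
Let $Z$ be a minimal complex of graded projective $A$-modules in cohomological degrees at most $0$. Suppose that
\begin{enumerate}
\item[(a)] $Z^0$ has a summand $Ae_o$, and all other summands of $Z$ are shifts of $Ae_y$ with $y\notin J$;
\item[(b)] $e_yZ$ is acyclic for every $y\notin J$.
\end{enumerate}
Then the multiplicity of $Ae_x\langle j\rangle$ in $Z^{-h}$ is $\dim\Tor^H_{j-h}(e_xEf,D)_j$.
\end{prop}

\begin{proof}
We first check that (a) and (b) determine $Z$ up to homotopy. Let $Z'$ be another such complex. The quotient $Z/Ae_o$ is bounded above and is built from the $Ae_y$ with $y\notin J$. By (b), every chain map from a shift of it to $Z$ or $Z'$ is null-homotopic; the homotopy is constructed by descending induction on the degree. So the inclusion $Ae_o\to Z'$ extends to a map $Z\to Z'$, uniquely up to homotopy. There is likewise a map $Z'\to Z$, and by uniqueness the two are inverse up to homotopy.

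It remains to construct one such complex with the stated multiplicities. For a finite-dimensional graded $E$-module $L$, let $\mathsf K(L)$ be the complex with
\[
\mathsf K(L)^{-j}=\bigoplus_yAe_y\langle j\rangle\otimes(e_yL_j)^*,\qquad
d(b\otimes\phi)=\sum_a ba\otimes\phi(a^*\,\cdot\,),
\]
where $a$ and $a^*$ run over dual bases of $A_1$ and $E_1$. This is contravariant in $L$. Since $A$ is Koszul, $\mathsf K(Ee_y)$ is a resolution of the simple $A$-module at $y$ \cite[Theorem 2.6.1]{BGS}.

Let $F_\bullet\to D$ be the minimal graded projective resolution over $H$, and put $L^{(i)}=Ef\otimes_HF_i$. Let $Z'$ be the total complex of
\[
\mathsf K(L^{(0)})\to\mathsf K(L^{(1)})\to\mathsf K(L^{(2)})\to\cdots .
\]
The generators coming from $L^{(i)}_j$ have internal degree $j$ and cohomological degree $i-j$. As $F_i$ lies in degrees $j\geq i$, the complex $Z'$ lies in cohomological degrees at most $0$ and is finite-dimensional in each internal degree.

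Each $L^{(i)}$ is a sum of shifts of modules $Ee_{y'}$ with $y'\in J$. Hence $e_y\mathsf K(L^{(i)})$ is acyclic for $y\notin J$, and $Z'$ satisfies (b). Reducing $Z'$ modulo the radical kills the differential of each $\mathsf K(L^{(i)})$. At the vertex $x$ it leaves the dual of the complex $e_xEf\otimes_HF_\bullet$. So the minimal part of $Z'$ has the stated multiplicities. Finally, if $x\in J$ then $e_xEf=e_xH$ is projective, and the Tor groups reduce to $e_xD$ in degree zero. This gives (a).
\end{proof}

\section{Minimal complexes of the categorified projectors}\label{minimal}

We prove Theorem \ref{A} in Subsection \ref{anyw}, specialize it in Subsection \ref{plus}, and treat $K_n$ in Subsection \ref{bounded}.

\subsection{$\tP_w$ for an arbitrary word}\label{anyw}
Let $G=\bigoplus_{x\in\cX_w\smallsetminus\{o\}}B_x$.

\begin{lem}\label{kill}
Let $Z$ be a bounded below complex over $\cB(w,w)$ with $\Hom(Z,G)$ acyclic, and let $u^+\triangleright w^+$. Then $X\otimes Z\simeq0$ for all $X\in\cB(u,w)$, and $Z\otimes X'\simeq0$ for all $X'\in\cB(w,u)$.
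\end{lem}

\begin{proof}
Let $Y$ be the sum of the indecomposables of $\cB(u,w)$, and let $X^*$ be the right adjoint of $X$. By (S2), $X^*\otimes Y$ has no summand $B_o$. Therefore
\[
\Hom(X\otimes Z,Y)\cong\Hom(Z,X^*\otimes Y)
\]
is acyclic. It is a bounded above complex of projective $\End(Y)$-modules, so it is contractible. Since $\Hom(-,Y)$ is fully faithful on $\cB(u,w)$, we get $X\otimes Z\simeq0$. The other side is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The algebra $\End(G)$ is Noetherian and non-negatively graded, with semisimple degree zero part. Take the minimal graded projective resolution of its module $\Hom(B_o,G)$. This resolution comes from a minimal complex
\[
\mathbf P=\big(B_o\to\mathbf P^1\to\mathbf P^2\to\cdots\big)
\]
in which each $\mathbf P^h$ with $h\geq1$ is a finite sum of shifted summands of $G$, and $\Hom(\mathbf P,G)$ is acyclic. By Lemma \ref{kill} and (S2), $\mathbf P$ is killed on both sides by each $B_x$ with $x\neq o$. So $\Phi(\mathbf P)$ is a categorified projector, and it is minimal by Lemma \ref{full}. It thus suffices to count the summands of $\mathbf P$.

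Let $\overline{\mathbf P}=\mathbf P\otimes_{R^w}\C$ and $Z=\Hom(\overline{\mathbf P},\bigoplus_yM_y)$. This is a minimal complex of projective $A$-modules. A summand $q^jB_x$ of $\mathbf P^h$ corresponds to a summand $Ae_x\langle j\rangle$ of $Z^{-h}$. Condition (a) of Proposition \ref{koszul} holds because $\cX_w\cap J=\{o\}$.

For (b), take $y\notin J$ and put $u=\col(y)$, so that $u\triangleright w^+$. By (S2), $M_y$ is a summand of $X^*\otimes_{R^u}M$ for some $X\in\cB(u,w)$ and some $R^u$-module $M$. Then $e_yZ$ is a summand of
\[
\Hom(\overline{\mathbf P},X^*\otimes M)\cong\Hom(X\otimes\overline{\mathbf P},M),
\]
which is acyclic by Lemma \ref{kill}. Proposition \ref{koszul} now gives the formula.
\end{proof}

\subsection{$\tP_w$ for $w=(+\cdots+)$}\label{plus}
Now $d=n$ and $J=\{1\}$. Let $p_1,\dots,p_n\in R$ be the power sums, so that $H^*(Fl_n)=R/(p_1,\dots,p_n)$. Let $I_v=IH^*(\Omega_v)$, graded so as to start in degree $0$. It is the shift of $M_v$ by $\ell(v)$ \cite{So1}.

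\begin{proof}[Proof of Theorem \ref{B}(1)]
In this case $A$ is Koszul self-dual \cite{So1,BGS}. There is a graded isomorphism $E\cong A$ taking the vertex $x$ to the vertex $v=w_0x$, up to the symmetries $v\mapsto v^{-1}$ and $v\mapsto w_0vw_0$, which depend on conventions. Since $M_{w_0}$ is free over $H^*(Fl_n)$ on one generator of degree $-\ell(w_0)$, we obtain
\begin{equation}\label{selfdual}
H\cong\End(M_{w_0})=H^*(Fl_n),\qquad e_xEf\cong\Hom(M_{w_0},M_v)=I_v\langle\ell(x)\rangle .
\end{equation}

The two symmetries do not affect Tor. The second is induced by an automorphism of $H$. For the first, note that $B_v/(p_1,\dots,p_n)B_v$ is free over $H$ on either side, so that
\begin{equation}\label{twosided}
\C\otimes^L_HM_v\simeq\C\otimes_H^L\big(B_v/(p_1,\dots,p_n)B_v\big)\otimes^L_H\C .
\end{equation}
Exchanging the two sides turns $B_v$ into $B_{v^{-1}}$. The claim now follows from Theorem \ref{A}.
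\end{proof}

For the other parts we resolve $I_v$ first over $R$, then over an intermediate ring, and finally over $H$. Note that $l=\col(v)_1$.

\begin{lem}\label{trace}
$\cP^R(I_v)=\tau(b_v)$.
\end{lem}

\begin{proof}
The function $B\mapsto\cP^R(B\otimes_R\C)$ is additive on Soergel bimodules, and raising degrees by one multiplies it by $tq$. It therefore defines a linear function on $\mathcal H_n$, where $b_i$ is the class of $R\otimes_{R^{s_i}}R$. Its value at $b_v$ is $\cP^R(I_v)$. We verify \eqref{markov} on classes of bimodules.

As Soergel bimodules are free on each side, the function counts the homology of $\C\otimes^L_RB\otimes^L_R\C$, and all their tensor products are derived. Use primes for the right-hand variables. Over $R\otimes R$, the bimodule $R\otimes_{R^{s_{n-1}}}R$ is resolved by the Koszul complex on
\[
z_i-z_i'\quad(i\leq n-2),\qquad z_{n-1}+z_n-z_{n-1}'-z_n',\qquad z_{n-1}z_n-z_{n-1}'z_n'.
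\]
Bimodules on the first $n-1$ strands do not involve $z_n$, so we may set $z_n=z_n'=0$ here before tensoring with them. What remains is the Koszul resolution of the identity bimodule on $n-1$ strands, tensored with an exterior algebra on one closed generator of internal degree $4$. This is the second rule in \eqref{markov}. The first is proved in the same way, with $z_n-z_n'$ giving a closed generator of degree $2$.
\end{proof}

\begin{lem}\label{middle}
Let $Q=R/(p_1,\dots,p_l)$. Then $\cP^R(I_v)=\cP^Q(I_v)\prod_{j=1}^l(1+\xi_j)$. In particular, $\cP^Q(I_v)$ is a polynomial.
\end{lem}

\begin{proof}
Let $u=(l,1^{n-l})$. Since $\col(v)\trianglerighteq u$, (S2) shows that $I_v$ is a summand of a module $M=X\otimes_{R^u}\overline Y$. Here $X\in\cB(1^n,u)$, and $\overline Y=Y\otimes_R\C$ with $Y\in\cB(u,1^n)$. Put $\overline X=\C\otimes_RX$ and $Q^u=R^u/(p_1,\dots,p_l)$. Because $X$ is free on each side,
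\[
\Tor^R(\C,M)=\Tor^{R^u}(\overline X,\overline Y),\qquad
\Tor^Q(\C,M)=\Tor^{Q^u}(\overline X,\overline Y).
\]
Now $R^u=\C[p_1,\dots,p_l]\otimes\C[z_{l+1},\dots,z_n]$, and the $p_j$ act by zero on both $\overline X$ and $\overline Y$. The K\"unneth formula gives the asserted equality for $M$. Every summand of $M$ satisfies the inequality (C1), so every summand satisfies it with equality.
\end{proof}

Let $\cx(v)$ be the infimum of the real numbers $c$ such that $\sum_{i\leq k}\dim\Tor_i^H(I_v,\C)=O(k^c)$.

\begin{lem}\label{growth}
$\cx(v)=n-l$.
\end{lem}

\begin{proof}
Write $H^u=R^u/(p_1,\dots,p_n)$, and similarly $H^s$ for a simple reflection $s$. The algebra $H$ is free over these subalgebras. For any $H$-module $M$,
\[
\Tor^H(\C,H\otimes_{H^s}M)=\Tor^{H^s}(\C,M)=\Tor^H(\C\otimes_{H^s}H,M),
\]
and $\C\otimes_{H^s}H$ has length two. So tensoring a bimodule on the left with $B_s$ at most doubles the dimension of each Tor group of its reduction. By the symmetry in \eqref{twosided}, the same is true on the right. Hence $\cx$ is constant on two-sided cells.

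We may therefore assume that $v$ is the longest element of $S_u$, where $u=\col(v)$. Then $I_v=H\otimes_{H^u}\C$ and $\Tor^H(I_v,\C)=\Tor^{H^u}(\C,\C)$. Use $p_1,\dots,p_l$ to eliminate the $l$ generators of $R^u$ belonging to the largest block. This presents $H^u$ with $n-l$ generators of degree at most $2l$, and a regular sequence of $n-l$ relations of degree greater than $2l$. The relations have no linear terms, so the resolution (C3) of $\C$ is minimal. It has $n-l$ divided power variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)--(4)]
Apply (C2) to $H=Q/(p_{l+1},\dots,p_n)$. By Lemmas \ref{trace} and \ref{middle}, $\Ext_H(I_v,\C)$ is the cohomology of a free $\C[\chi_{l+1},\dots,\chi_n]$-module of finite rank, with Hilbert series
\[
\frac{\tau(b_v)}{\prod_{j\leq l}(1+\xi_j)\prod_{j>l}(1-\eta_j)}.
\]
This proves (3). It also shows that $\Ext_H(I_v,\C)$ is finitely generated over $\C[\chi_{l+1},\dots,\chi_n]$. So $m_x(\tP_w)$ has the form stated in (2), and $g_x(1,1)$ is the rank of this module. The rank is positive, since a torsion module would have $\cx(v)<n-l$. The asymptotic formula follows, as each $\eta_j$ with $j>l$ has positive degree in $t$. Among permutations with no decreasing subsequence of length $N+1$, the smallest value of $l$ is $\lceil n/N\rceil$. This completes (2).

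Suppose now that $\Omega_v$ is smooth. It is an iterated bundle of Grassmannians \cite{Ryan}, so $I_v=H^*(\Omega_v)$ is a complete intersection. Thus $I_v=R/\mathfrak a$, where $\mathfrak a$ is generated by a regular sequence. Comparing Hilbert series shows that its degrees are $2d_1,\dots,2d_n$. Lemma \ref{trace} then gives $\tau(b_v)=\prod_i(1+\xi_{d_i})$.

Let $\Sigma$ be the set of $j$ for which $p_j$ is non-zero in $\mathfrak a/R_+\mathfrak a$. These classes have distinct degrees, so they are linearly independent. Tensoring the resolution (C3) with $\C$ gives
\[
\cP^H(I_v)=\frac{\prod_i(1+\xi_{d_i})}{\prod_{j\in\Sigma}(1+\xi_j)\prod_{j\notin\Sigma}(1-\eta_j)} .
\]
The same computation over $Q$ must give a polynomial, by Lemma \ref{middle}, so $\{1,\dots,l\}\subset\Sigma$. By Lemma \ref{growth}, $\Sigma$ has exactly $l$ elements. This proves (4).
\end{proof}

\subsection{The bounded complex $K_n$}\label{bounded}
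We keep the notation of the last subsection. The algebra $\hat A=\End(\bigoplus_{x\in S_n}B_x)$ is free over the central subalgebra $R$, acting on the right, and $\hat A\otimes_R\C=A$ \cite{So2}. Let $L_x$ be the simple module at $x$.

\begin{proof}[Proof of Theorem \ref{K}]
Let $\mathbf K$ be the complex of Soergel bimodules for which $\Hom(\mathbf K,\bigoplus_xB_x)$ is the minimal projective resolution of $L_1$ over $\hat A$. Put $K_n=\Phi(\mathbf K)$. Since $\Hom(\mathbf K,G)$ is acyclic, Lemma \ref{kill} shows that merging two strands makes $K_n$ contractible. The multiplicities in $\mathbf K$ are the graded dimensions of $\Ext_{\hat A}(L_1,L_x)$, which we now compute.

Let $(F,d)$ be the linear resolution of $L_1$ over $A$. Since $\hat A_1=A_1$, it lifts to a sequence of projective $\hat A$-modules $\hat F$ with a map $\hat d$. We have $\hat d^{\,2}=\sum_iz_i\psi_i$, where the maps $\psi_i:\hat F_k\to\hat F_{k-2}$ have entries in $A_0$. As $\hat d$ commutes with $\hat d^{\,2}$, we get $\sum_iz_i[\hat d,\psi_i]=0$. The commutators have entries in $A_1$, so freeness over $R$ gives $[\hat d,\psi_i]=0$. Then $\psi_i$ commutes with $\hat d^{\,2}$, and the same argument gives $[\psi_i,\psi_j]=0$.

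Let $\theta_1,\dots,\theta_n$ be exterior variables of homological degree $1$ and internal degree $2$. With the usual sign rule, the operator
\[
\hat d+\sum_iz_i\frac{\partial}{\partial\theta_i}-\sum_i\psi_i\theta_i
\]
on $\hat F\otimes\Lambda(\theta_1,\dots,\theta_n)$ squares to zero. Filtering by the homological degree in $\hat F$ shows that the projection to $F$ is a quasi-isomorphism. So this is a projective resolution of $L_1$ over $\hat A$.

Apply $\Hom(-,L_x)$. Only the last sum contributes to the differential, and $\psi_i$ acts by the Yoneda product with a class $[\psi_i]\in\Ext_A^2(L_1,L_1)=H_2$. By \eqref{selfdual}, the result is the Koszul complex of $[\psi_1],\dots,[\psi_n]$ on the $H$-module $I_v\langle\ell(x)\rangle$. A term of exterior degree $i$ and internal degree $j$ has Ext-degree $j-i$.

We claim that the $[\psi_i]$ span $H_2$. Taking $x=1$, the linear relations among them form the part of $\Ext^1_{\hat A}(L_1,L_1)$ of internal degree $2$. That space is dual to the quotient of $e_1\hat A_2e_1=R_2$ by $e_1\hat A_1\hat A_1e_1$. The composites $B_1\to B_{s_i}\to B_1$ give all the differences $z_i-z_{i+1}$, so there is at most one relation. Since $\dim H_2=n-1$, the claim follows.

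After a linear change of the $\theta_i$, we therefore have the Koszul complex of $z_1,\dots,z_n$ on $I_v\langle\ell(x)\rangle$. Its homology is counted by $(tq)^{\ell(x)}\tau(b_v)$, by Lemma \ref{trace}. In particular $K_n$ is bounded. Its Euler characteristic is killed by every $W_x$ with $x\neq1$, so it is a multiple of $P_w$. The multiple is the value of $\tau(b_{w_0})=\prod_j(1+\xi_j)$ at $t=-1$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $N=3$ and $w=(+-)=(1,2)$. Then $E$ describes perverse sheaves on $\mathbb P^2$, with vertices $0,1,2$ labeled by the dimensions of the Schubert cells, and $J=\{0,1\}$. The algebra $H$ is the path algebra of $0\rightleftarrows1$ modulo paths of length three. The module $e_2Ef$ is the simple module at $1$, in degree one. The resolution of $D$ begins with $He_0$, $He_1\langle1\rangle$, $He_1\langle3\rangle$, $He_0\langle4\rangle$, and then repeats with a shift of $6$. So the non-identity web has multiplicity
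\[
\frac{tq^2+t^2q^4}{1-t^2q^6},
\]
in agreement with \cite[Proposition 4.14]{Rose}.
\end{ex}

\begin{ex}
All Schubert varieties in $Fl_3$ are smooth. For $\tP_{(+++)}$ we find
\begin{gather*}
m_{s_1}=m_{s_2}=\frac{tq(1+t^3q^4)}{1-t^4q^6},\qquad
m_{s_1s_2}=m_{s_2s_1}=\frac{t^2q^2(1+tq^2)}{1-t^4q^6},\\
m_{w_0}=\frac{t^3q^3(1+tq^2)^2}{(1-t^2q^4)(1-t^4q^6)} .
\end{gather*}
When $N=2$ the last web vanishes, and we recover the terms of the periodic complex in \cite{CK}. When $N\geq3$, the number of terms per degree is unbounded in every model of this projector.
\end{ex}

\begin{ex}\label{four}
For $n=4$, Theorem \ref{B}(4) covers every $x$ except $s_2$ and $s_1s_3$. For $x=s_2$ we have $b_v=b_1b_3b_2b_1b_3-t^2q^2(1+t^2q^2)b_1b_3$, and the bound \eqref{bound} is
\[
\frac{tq(1+t^2q^2)(1+t^3q^4)}{1-t^6q^8}.
\]
No two of its terms have the same degree in $q$. The differential in (C2) therefore vanishes, and the bound equals $m_{s_2}$.

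For $x=s_1s_3$ we have $B_v=B_{s_2}\otimes B_{s_1s_3}\otimes B_{s_2}$. As in Lemma \ref{middle}, this gives $\Tor^H(I_v,\C)=\Tor^{H^{(2,2)}}(M,M)$, where
\[
H^{(2,2)}=\C[c_1,c_2]/(c_1^3-2c_1c_2,\;c_1^4-3c_1^2c_2+c_2^2),\qquad M=\C[c_1,c_2]/(c_1^2,c_2).
\]
By (C3), this is the homology of $M$ with exterior variables $\theta,\theta'$ of degree $4$ and divided power variables $u_3,u_4$ of degrees $6,8$ adjoined. We can arrange that $du_3=c_1\theta$ and $du_4=0$. Hence
\[
m_{s_1s_3}=t^2q^2\,\frac{1+t^3q^4}{1-t^6q^8}\left(1+\frac{t^2q^2+t^3q^4}{1-t^4q^6}\right).
\]
This completes the list of terms of the four-strand projector for every $N$. The bound \eqref{bound} in this case is $t^2q^2(1+t^2q^2)(1+\xi_2)^2/((1-\eta_3)(1-\eta_4))$, which is strictly larger. So \eqref{bound} is not an equality in general.
\end{ex}

\section{The support of the categorified $\fsl_3$ projectors}\label{support}

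From now on $N=3$. Let $T_w$ be the complex of one full twist on $w$, in the shifted normalization of \cite[Section 4.1]{Rose}. We follow the terminology of that paper. A word $(+\cdots+-\cdots-)$ is \emph{segregated}, a \emph{$Y$-web} is a single trivalent vertex, and a \emph{$U$-web} is a cap or a cup; identity strands may be added to either. We use the following results from \cite[Section 4]{Rose}.

\begin{enumerate}
\item[(R1)] If $w$ is segregated, then $T_w\simeq(\Id_w\to C^1\to C^2\to\cdots)$, a bounded complex in which each web of $C$ begins with a $Y$-web or $U$-web joining two strands of $w$. Consequently $T_w^k$ is an iterated extension of $\Id_w$ and the complexes $C\bullet T_w^i$, $0\leq i<k$.
\item[(R2)] If $w$ is segregated, there are maps $\tP_w\to T_w^k$ whose cones are homotopy equivalent to complexes starting in degrees that tend to infinity with $k$.
\item[(R3)] If $w$ and $w'$ have the same weight, there are webs $V:w\to w'$ and $V':w'\to w$ such that $\Id_w$ is a summand of $V\bullet V'$ and $\tP_w\simeq V\bullet\tP_{w'}\bullet V'$.
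\end{enumerate}

There are finitely many indecomposable webs with given boundary. So composing with a fixed bounded complex keeps the support within a bounded distance of the original support. By (R3) and reversal of orientations, it is enough to prove Theorem \ref{S} when $w$ is segregated and $m\geq n$. Write $\lambda=(m,n)$.

\subsection{The bound}
The method is that of \cite{Roz,Rose}, sliding webs through twists, but we keep the exact shifts. The simple roots are $\alpha_1=(2,-1)$ and $\alpha_2=(-1,2)$. For a weight $\mu=(a,b)$ put
\[
|\mu|^2=\tfrac23(a^2+ab+b^2),\qquad \kappa(\mu)=\big(|\mu|^2,\;|\mu|^2+2a+2b\big).
\]

\begin{lem}\label{slide}
Let $V$ be a web from a word $u$ of weight $\mu$ to a word $u'$ of weight $\nu$. Then $T_u\bullet V$ is homotopy equivalent to $V\bullet T_{u'}$ shifted by $\kappa(\mu)-\kappa(\nu)$ in the $(h,j)$-plane.
\end{lem}

\begin{proof}
It suffices to treat $Y$-webs and $U$-webs. Turning the picture around if necessary, assume that $V$ joins two adjacent strands of $u$. Let $\mu=(a,b)$. By Reidemeister 3 moves, the full twist is a braid in which these two strands run in parallel, followed by a full twist on the two alone. Every other strand crosses the pair twice.

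Suppose that $V$ is a $Y$-web on two $+$ strands. Undoing the two-strand twist gives the shift $(2,4)$ \cite[Lemma 4.1]{Rose}. In the shifted normalization, \cite[(2.12)]{Rose} says that moving the vertex across a $+$ strand gives the shift $(1,1)$, and moving it across a $-$ strand gives none. The total is $(2a-2,2a)=\kappa(\mu)-\kappa(\mu-\alpha_1)$. Two $-$ strands are handled symmetrically.

If $V$ is a $U$-web, the two-strand twist gives $(2,6)$, and each of $2(a+b-2)$ Reidemeister 2 moves gives $(1,1)$ \cite[Section 4.3]{Rose}. The total is $(2a+2b-2,\,2a+2b+2)=\kappa(\mu)-\kappa(\mu-\alpha_1-\alpha_2)$.
\end{proof}

Let $\varphi(h,j)=j-\sigma h$, and put $\delta(\mu)=\varphi(\kappa(\lambda)-\kappa(\mu))$.

\begin{lem}\label{roots}
If $\mu\leq\lambda$, then $\delta(\mu)\geq0$.
\end{lem}

\begin{proof}
We have $\sigma=1+1/r$, where $r=\max\big(m-1,\,n-1,\,\tfrac12(m+n-1)\big)$. Thus $(\lambda,\gamma)-1\leq r\operatorname{ht}\gamma$ for each positive root $\gamma$. Write $\beta=\lambda-\mu$ as a sum $\sum_i\gamma_i$ of copies of $\alpha_1+\alpha_2$ and of one simple root. These have non-negative inner products with one another, so
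\[
|\lambda|^2-|\mu|^2=2(\lambda,\beta)-(\beta,\beta)\leq2\sum_i\big((\lambda,\gamma_i)-1\big)\leq2r\operatorname{ht}\beta .
\]
Since $\delta(\mu)=2\operatorname{ht}\beta-(|\lambda|^2-|\mu|^2)/r$, the lemma follows.
\end{proof}

\begin{prop}\label{lower}
For each word $u$ of weight $\mu\leq\lambda$ there is a constant $c_u$ such that $\varphi\geq-c_u-k\,\delta(\mu)$ on $\supp T_u^k$ for all $k\geq0$.
\end{prop}

\begin{proof}
We use induction on $\mu$. If $u''$ is the segregated word of weight $\mu$, then (R3) and Lemma \ref{slide} show that $T_u^k$ is a summand of $V\bullet T_{u''}^k\bullet V'$ for fixed webs $V,V'$. So we may assume that $u$ is segregated.

By (R1), it suffices to bound $\varphi$ on the support of $V\bullet V'\bullet T_u^i$ for $0\leq i<k$. Here $V\bullet V'$ is one of finitely many webs, and it passes through a word $u'$ of weight $\nu<\mu$. By Lemma \ref{slide}, this complex is equivalent to $V\bullet T_{u'}^i\bullet V'$ shifted by $i(\kappa(\mu)-\kappa(\nu))$. By induction and Lemma \ref{roots}, on its support we have
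\[
\varphi\geq-c-i\,\delta(\nu)+i\big(\delta(\nu)-\delta(\mu)\big)\geq-c-k\,\delta(\mu),
\]
with $c$ independent of $i$ and $k$.
\end{proof}

Since $\delta(\lambda)=0$, taking $u=w$ and using (R2) proves the first assertion of Theorem \ref{S}.

\subsection{Optimality}
We show that a better slope would remove a pole from a coefficient of $P_w$. There are two cases.

\begin{enumerate}
\item[(i)] If $m>n$, let $V$ be the $Y$-web joining the first two strands of $w$. Put $\mu=\lambda-\alpha_1$, $Z=\Id_w$ and $g(q)=1$.
\item[(ii)] If $m=n$, let $V$ be the $U$-web joining the last $+$ to the first $-$. Put $\mu=\lambda-\alpha_1-\alpha_2$. Let $Z$ be $K_m$ on the $+$ strands, placed beside the orientation reversal of $K_m$ on the $-$ strands. Put $g(q)=\prod_{j=1}^m(1-q^{2j})^2$.
\end{enumerate}

In both cases $Z$ is bounded, $\chi(Z\bullet\tP_w)=g(q)P_w$, and the vector $\kappa(\lambda)-\kappa(\mu)$ has slope $\sigma$. Let $\bar V$ be the reflection of $V$, with orientations reversed, and let $W=V\bullet\bar V$. This is an indecomposable web: it is $W_x$ for $x$ the longest element of the parabolic subgroup obtained by merging two parts of $w$.

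Call an indecomposable web \emph{negligible} if it is a summand of a web factoring through a weight $\nu\not\geq\mu$. Composing a negligible web with any other produces only negligible summands. The web $W$ is not negligible. Indeed, $\bar V\bullet W\bullet V$ is a sum of identity webs of a word of weight $\mu$, so this follows from (F3).

\begin{lem}\label{ray}
The non-negligible summands of the minimal complex of $Z\bullet\tP_w$ lie within a bounded distance of the ray spanned by $\kappa(\lambda)-\kappa(\mu)$.
\end{lem}

\begin{proof}
By (R1) and (R2), it is enough to prove this for $Z\bullet X\bullet T_w^i$, uniformly in $i$, where $X$ is one of the webs of $C$.

In case (i), if $X$ begins with a $U$-web or with a $Y$-web on two $-$ strands, then all summands are negligible. In case (ii), if $X$ begins with a $Y$-web, then $Z\bullet X\simeq0$ by Theorem \ref{K}. Otherwise $X$ factors through a word of weight $\mu$. By (R3), it is then a summand of a web $X'\bullet X''$ passing through the segregated word $u$ of that weight.

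By Lemma \ref{slide}, $Z\bullet X'\bullet X''\bullet T_w^i$ is equivalent to $Z\bullet X'\bullet T_u^i\bullet X''$ shifted by $i(\kappa(\lambda)-\kappa(\mu))$. By (R1), all terms of $T_u^i$ factor through weights below $\mu$, apart from one copy of $\Id_u$ in bidegree $(0,0)$. Only that copy can contribute non-negligible summands.
\end{proof}

\begin{lem}\label{pole}
When $g(q)P_w$ is expanded in indecomposable webs, the coefficient of $W$ is not a Laurent polynomial.
\end{lem}

\begin{proof}
Let $\Pi$ be the tensor product of the projectors on the $+$ strands and on the $-$ strands. If $n=0$ then $P_w=\Pi$. Otherwise let $U$ be the cap followed by the cup on the last $+$ and the first $-$. The formula of Ohtsuki and Yamada \cite[Proposition 2.1]{Rose} reads
\[
P_w=\Pi-\frac{[m][n]}{[m+n+1]}\,\Pi\bullet U\bullet\Pi+\cdots,
\]
where the omitted terms factor through $\lambda-k(\alpha_1+\alpha_2)$ with $k\geq2$. These terms are negligible.

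In case (i), the second term is also negligible, as are the non-identity terms of the projector on the $-$ strands. So the coefficient of $W$ is that of $W_{s_1}$ in the projector on $m$ strands $+$. By Theorem \ref{B}(4) at $t=-1$, this is $-[m-1]/[m]$. It has a pole because $m\geq2$.

In case (ii) we have $W=U$. The element $\Pi-\Id_w$ is a combination of webs that begin and end with $Y$-webs. The web $W$ is not a summand of any web beginning with a $Y$-web. Otherwise we would have $Z\bullet W\simeq0$, hence $\Pi\bullet V=0$, whereas contraction is non-zero on the tensor product of a symmetric power with its dual. For the same reason, $W$ is not a summand of a web ending with a $Y$-web. So the coefficient of $W$ in $P_w$ is $-[m]^2/[2m+1]$. This has a pole at $q=e^{\pi i/(2m+1)}$, where $g$ does not vanish.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{S}]
Suppose that $j\geq\sigma'h-c$ on $\supp\tP_w$ for some $\sigma'>\sigma$. Then the same holds on $\supp(Z\bullet\tP_w)$, with a different constant. By Lemma \ref{ray}, the minimal complex of $Z\bullet\tP_w$ contains only finitely many copies of $W$. The coefficient of $W$ in its Euler characteristic $g(q)P_w$ is then a Laurent polynomial, contrary to Lemma \ref{pole}.
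\end{proof}

\end{document}
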